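# Teichmüller maps from graph maps without a Markov hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Carvalho associated a Teichmüller map of a closed Riemann surface to a Markov thick graph map. We remove the Markov hypothesis for all locally eventually onto thick tree maps of constant slope, and for thick graph maps of any genus under a local connectedness condition. Critical orbits may be dense. In particular, every unimodal measurable pseudo-Anosov map of Boyland, de Carvalho and Hall is conjugate to a Teichmüller map of the Riemann sphere. This answers their question for that family.

## 1. Introduction

### Previous results

De Carvalho [1] starts from a *Markov* thick graph map with irreducible aperiodic transition matrix. He glues finitely many rectangles into a closed surface carrying a generalized pseudo-Anosov map. He then extends the Euclidean conformal structure across the finitely many accumulation points of singularities, making the map a Teichmüller map.

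De Carvalho and Hall [2] carried this out in detail for postcritically finite tent maps. Further postcritically finite constructions are in [9, 10]. The papers [3, 4] give criteria for extending the conformal structure of polygons across an infinite boundary gluing; see also [11].

Beyond the Markov case, the best results I know are those of Boyland, de Carvalho and Hall [5, 6]. For each $\lambda\in(\sqrt2,2]$ they obtain a sphere homeomorphism $F_\lambda$ as a quotient of the natural extension of the core tent map of slope $\lambda$. They prove that it is a *measurable* pseudo-Anosov map. For almost every $\lambda$ it has no foliated chart anywhere, so there is no Euclidean open set from which to extend a conformal structure.

They ask [6, §1, "Open questions"] whether the complex structure, quasiconformality and integrable quadratic differential persist, and whether the distortion is given by $\lambda$. Limits with $L^1$ differentials were anticipated in [8, §7], but I know of no published proof.

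### Setting

Let $G$ be a finite connected metric graph of length $1$, thickened to an oriented surface $R_0$ with one boundary component. Concretely, a circle $\Gamma$ of length $2$ is cut into finitely many arcs, paired by orientation-reversing isometries, and $p:\Gamma\to G$ is the quotient map. Then $R_0$ is $\Gamma\times[0,\frac12]$ with $\Gamma\times\{0\}$ glued by $p$. We identify $\partial R_0$ with $\Gamma$ and put $\pi_0(s,y)=p(s)$.

Let $f:G\to G$ be continuous and, outside a finite set, locally a similarity of ratio $\lambda>1$. Assume that $f$ is *locally eventually onto*: every arc is mapped onto $G$ by some iterate.

A *thickening* of $f$ consists of two pieces of data.

- A continuous, monotone, degree one, piecewise linear map $B:\Gamma\to\Gamma$ with slopes $\lambda$ and $0$. Let $Z$ be the union of its open plateaus.
- A subdivision of each plateau into finitely many arcs, with an unlinked pairing $\zeta$ of these arcs by orientation-reversing isometries.

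They must satisfy:

- **(T1)** $fp=pB$ on $\Gamma\setminus Z$, and $fp\zeta=fp$ on $Z$.
- **(T2)** For all but finitely many $x$, the pairing $\zeta$ joins the segments $\pi_0^{-1}(u)$, $u\in f^{-1}(x)$, into a single arc.

These are the combinatorial data of a thick graph map $F:R_0\to\operatorname{int}R_0$ over $f$. The vertical arcs of the annulus $R_0\setminus F(R_0)$ either cross it, giving the outside map $B$ (compare [2]), or return to $F(\partial R_0)$, giving $\zeta$.

Fix a finite set $V\subset G$ containing the vertices, the points where $f$ is not locally a similarity, and the $p$-images of the break points of $B$ and $\zeta$. Put $V_n=\bigcup_{0\le i\le n}f^i(V)$ and $V_\infty=\bigcup V_n$. Points outside $V_\infty$ are called *generic*. The Markov case is the case where $V_\infty$ is finite.

A pair of distinct directions at $x\in G$ is a *taken turn* if it is the image, under some $f^k$ with $k\ge0$, of the two directions at a generic point. We use the condition familiar from train track theory:

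- **(W)** At every $x\in G$, the graph whose vertices are the directions and whose edges are the taken turns is connected.

It always holds for trees (Lemma 2).

Let $\hat G=\{\mathbf x=(x_0,x_1,\dots):f(x_{i+1})=x_i\}$, with natural extension $\hat f$ and projection $\pi(\mathbf x)=x_0$. Let $\hat\mu$ be the lift of the absolutely continuous invariant probability of $f$. Define
$$E(s)=\{(ps_0,ps_1,\dots): s_0=s,\ Bs_{i+1}=s_i,\ s_i\notin Z\text{ for }i\ge1\},$$
$$N_k=\{s:B^is\notin Z\text{ for }0\le i<k\},\qquad \Omega=\bigcup_{s\in\bigcap_k N_k}E(s).$$
The set $\Omega$ is nonempty, compact and invariant.

A *zip set* is a set $\hat f^k(E(s)\cup E(\zeta s))$, where $k\in\mathbb Z$ and $s$ is interior to a paired arc. Let $\sim$ be the smallest closed equivalence relation on $\hat G$ that collapses $\Omega$ and each zip set.

An *unstable arc* over an open arc $J\subset G\setminus V$ is a subset $\{(x,u_1(x),u_2(x),\dots):x\in J\}$ of $\hat G$ with each $u_j:J\to G\setminus V$ continuous.

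### Results

**Theorem.** *Let $f$ be as above, with a thickening. Suppose that $G$ is a tree or, more generally, that (W) holds. Let $h:\hat G\to\Sigma=\hat G/\!\sim$ be the quotient map, and let $\Phi$ be the homeomorphism induced by $\hat f$.*

**(a)** *$\Sigma$ is a closed surface of the same genus as $R_0$. All but finitely many fibres of $h$ are finite, and $\hat\mu$-almost every point is a fibre by itself.*

**(b)** *$\Sigma$ has a canonical complex structure, the limit of those of the finite flat surfaces of §3 (in the sense of Proposition 13).*

**(c)** *There is an integrable measurable quadratic differential $q=\omega^2$ on $\Sigma$, nonzero almost everywhere, with $|q|=h_*\hat\mu$. The map $\Phi$ is quasiconformal, and almost everywhere*
$$\Phi^*\omega=\pm(\lambda\operatorname{Re}\omega+i\lambda^{-1}\operatorname{Im}\omega),\qquad \frac{\bar\partial\Phi}{\partial\Phi}=\frac{\lambda^2-1}{\lambda^2+1}\,\frac{\bar q}{|q|}.$$

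**(d)** *For almost every $x$, the set $h(\pi^{-1}x)$ is a vertical trajectory of $q$. Almost every point of $\hat G$ lies on an unstable arc whose image is a horizontal trajectory. Here trajectories are absolutely continuous curves with $q(\gamma')=-1$, respectively $+1$, almost everywhere.*

**(e)** *If $G$ is a tree, then $\Sigma$ is the Riemann sphere, and $q$ is an $L^1$ limit of rational quadratic differentials with simple poles.*

**Corollary.** *For every $\lambda\in(\sqrt2,2]$, the map $F_\lambda$ of [5, 6] is topologically conjugate to a Teichmüller map of the Riemann sphere, with an integrable quadratic differential and stretch factor $\lambda$. Its dilatation is $\lambda^2$ almost everywhere.*

What is new is that nothing is assumed about the orbits of the turning points. In positive genus we do assume (W), which is not among the hypotheses stated in [1]. We describe the quotient explicitly, and do not discuss its identification with the zero-entropy quotient of a diffeomorphism.

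The proof uniformizes finite flat approximations and passes to a limit, as [3] does for one sequence. The modulus estimate in §5 descends from the argument that [1] credits to Gardiner. The fibre measures and the counting in Lemma 4 follow ideas of [7]. The main new step is §6, which proves uniqueness of the limit without a removability theorem.

We use the basic theory of quasiconformal maps [13] freely. The constants $C,c>0$ and $\theta\in(\lambda^{-1},1)$ may change from line to line, but never depend on the indices $m,n$.

## 2. Band surfaces

Put $\varphi_n(x)=\lambda^{-n}\#f^{-n}(x)$.

**Lemma 1.** *There are a function $\varphi$ and a number $\theta_0<1$ such that $c\le\varphi_n\le C$ and $|\varphi_n-\varphi|\le C\theta_0^n$ at all generic points. The probability $\varphi\,dx$ is invariant and ergodic.*

*Proof.* We have $\varphi_n=\mathcal L^n1$, where $\mathcal Lg(x)=\lambda^{-1}\sum_{fu=x}g(u)$. Laying the edges end to end makes $f$ a piecewise linear expanding interval map. By [12], $\mathcal L$ is quasi-compact on $BV$ with spectral radius $1$, and its peripheral eigenvalues are semisimple roots of unity. Choose $N$ so that they are all $N$th roots of unity.

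Since $\mathcal L$ is positive and preserves integrals, the positive and negative parts of a real fixed function of $\mathcal L^N$ are fixed. A nonzero nonnegative $BV$ function has a positive lower bound on some arc. If it is fixed, it has one on all of $G$, because $f$ is locally eventually onto. So no fixed function changes sign, and the fixed space is one-dimensional.

This gives ergodicity, and exponential convergence of $\varphi_n$ in $L^\infty$ to a function with a positive lower bound. Each $\varphi_n$ is locally constant at generic points, so the estimates hold pointwise there. For small $n$ use $\varphi_n\ge\lambda^{-n}$. ∎

**Lemma 2.** *There is $M$ with $\#(f^{-j}(x)\cap V_\infty)\le M$ for all $j,x$. The set $Q=\{\mathbf x:x_i\in V_\infty\text{ for all }i\}$ is finite. If $G$ is a tree, (W) holds.*

*Proof.* An infinite forward orbit meets $f^{-j}(x)$ at most once. This gives the first claim.

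If $\mathbf x\in Q$, then infinitely many $x_i$, and hence all of them, lie in the orbit of one $v\in V$. That orbit visits $x_0$ at arbitrarily large times, so it is finite. The inverse limit of a self-map of a finite set is finite.

Let $G$ be a tree. Take $M+1$ disjoint arcs inside edges, and $k$ such that $f^k$ maps each onto $G$. In one of these arcs all points of $f^{-k}(x)$ are generic. Its image path visits every component of $G\setminus\{x\}$, and passes between them only by taken turns. ∎

For a flat surface $R$, let $A^jR$ be $R$ with horizontal lengths multiplied by $\lambda^j$ and vertical lengths by $\lambda^{-j}$. Define inductively
$$R_{n+1}=(AR_n)/\zeta .$$
The gluing folds each plateau into a finite tree. So $R_{n+1}$ is homeomorphic to $R_n$, and $B$ identifies its boundary isometrically with $\Gamma$. By (T1), $f\pi_n$ descends to a map $\pi_{n+1}:R_{n+1}\to G$ equal to $p$ on the boundary.

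By (T2) and induction, the part of $R_n$ over a component of $G\setminus V_n$ is a Euclidean rectangle of height $\varphi_n$. The surface $R_n$ is obtained from these rectangles by gluing vertical sides. A fibre over $x\in V_n$ is the union of the sides over the directions at $x$, and these are linked cyclically at the points of $p^{-1}(x)$. Hence all fibres are connected and have length at most $C$.

Orient the edges of $G$, and use positively oriented coordinates $(x,y)$, $0\le y\le\varphi_n(x)$, on the rectangles. Put
$$P=(G\setminus V_\infty)\times[0,1],\qquad z_n(x,t)=(x,t\varphi_n(x))\in R_n .$$

For $j\le n$, the surface $R_n$ is a quotient of $A^jR_{n-j}$. The image of $\pi_{n-j}^{-1}(u)$ is called the *tie* $\tau_n^j(u)$. It has diameter at most $C\lambda^{-j}$.

A generic fibre $\pi_n^{-1}(x)$ is a stack of the ties $\tau^j_n(u)$, $u\in f^{-j}(x)$. Their lengths are $\lambda^{-j}\varphi_{n-j}(u)$. Their order and orientations do not depend on $n$. There are at most $C\lambda^j$ of them, so Lemma 1 gives:

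**(1)** *In the coordinate $t$, the endpoints of $\tau_n^j(u)$ are within $C\theta_0^{n-j}$ of those of a limit interval $I^j(u)$ of length $\lambda^{-j}\varphi(u)/\varphi(x)$.*

For $\mathbf x$ with $x_0$ generic, the intervals $I^j(x_j)$ shrink to a point $t(\mathbf x)$. The map $\kappa(\mathbf x)=(x_0,t(\mathbf x))$ is onto $P$ and at most two-to-one. It is one-to-one except over endpoints shared by two intervals $I^j(u)$. The length of $I^j(x_j)$ is the conditional $\hat\mu$-measure of the cylinder $(x_0,\dots,x_j)$ given $x_0$. So $\kappa$ is a measure isomorphism from $\hat\mu$ to $\sigma=\varphi(x)\,dx\,dt$.

Let $\iota_n\mathbf x\in R_n$ be the image of $x_n\in G\subset R_0$. The map $\iota_n$ is continuous with $\lambda^{-n}$-dense image, and $\iota_n\mathbf x\in\tau_n^j(x_j)$ for all $j\le n$. Taking $j=\lfloor n/2\rfloor$ in (1) gives, with distance measured along the fibre,
$$\operatorname{dist}(\iota_n\mathbf x,\,z_n\kappa\mathbf x)\le C\theta^n. \tag{2}$$

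**Lemma 3.** *If $T\subset G$ is a nondegenerate compact subtree with generic frontier points, then $\pi_m^{-1}(T)$ is a disc.*

*Proof.* Cut $G$ at generic points into trees, one of which is $T$. Cut $R_m$ along the corresponding fibres. Each piece is a connected surface with boundary, so has Euler characteristic at most $1$. Since $\chi(R_m)=\chi(G)$, equality holds for every piece. ∎

The boundary of this disc consists alternately of *ends* (the fibres over frontier points) and *sides* (the components of $p^{-1}T$).

Let $J\subset G\setminus V$ be an open arc. Consider a component of $f^{-m}(J)$ which avoids $V$, together with its first $m$ images. It maps homeomorphically onto $J$. Its ties $\tau_m^m(u)$ sweep out a horizontal Euclidean strip over $J$, which we call a *layer*.

**Lemma 4.** *If $J\cap V_i=\emptyset$, then for every $m$ the layers cover all but length $C\lambda^{-i}$ of each generic fibre over $J$. Likewise, the unstable arcs over $J$ cover all but conditional measure $C\lambda^{-i}$ of each generic $\pi$-fibre over $J$.*

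*Proof.* Pull $J$ back along a backward orbit of $x\in J$. Suppose the pullback first meets $V$ at step $l$, in a point $v$. Then $l>i$. The previous pullback is the component of $f^{-(l-1)}(J)$ containing $f(v)$, and it maps homeomorphically onto $J$. So $x_{l-1}$ is determined by $x,l,v$. Its tie has length at most $C\lambda^{-l}$, and its cylinder has measure at most $C\lambda^{-l}$. Sum over $v\in V$ and $l>i$. ∎

By Lemma 3, each horizontal line inside a layer separates the top of $\pi_m^{-1}(J)$ from the bottom. Let $Y(a)$ be the total thickness of the lines below the point $a$. We obtain:

**(3)** *$Y$ is $1$-Lipschitz along paths in $\pi_m^{-1}(J)$. If $J\cap V_i=\emptyset$, then $|Y-y|\le C\lambda^{-i}$ on the rectangles over $J$, including their sides.*

**Lemma 5.** *There is $c>0$ such that, for all large $m$, every path $\gamma$ in $R_m$ of length less than $c$ lies in a disc as in Lemma 3. If its endpoints $s,s'$ are on $\Gamma$, they lie in the same component of $p^{-1}(\pi_m\gamma)$.*

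*Proof.* Each $x\in G$ has a star neighbourhood $T$ with generic endpoints, and a constant $c_x>0$, with the following properties for all large $m$.

1. The layers over each open leg of $T$ have total thickness at least $c_x$.
2. For each taken turn at $x$, horizontal strips of total thickness at least $c_x$ join the two corresponding ends of $\pi_m^{-1}(T)$.

Property 1 follows from Lemmas 1 and 4, since short open legs avoid any given $V_i$. For property 2, let the turn come from the generic point $u$ under $f^k$. Apply the same lemmas in $R_{m-k}$ to a short arc about $u$, and push its layers forward to $R_m$. Then shrink $T$.

Cover $G$ by the interiors of finitely many such stars. Take $c$ smaller than their constants and than a Lebesgue number. Then $\pi_m\gamma$ lies inside one star $T$, with centre $x$.

If $x\notin\pi_m\gamma$, the two components of $p^{-1}(\pi_m\gamma)$ are separated by the layers in property 1. The path is too short to cross them all.

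If $x\in\pi_m\gamma$, then $p^{-1}(\pi_m\gamma)$ meets each side of the disc in a connected set. If $s,s'$ were on different sides, they would split the ends into two nonempty groups. By (W), a taken turn joins the two groups. Then $\gamma$ would cross all the corresponding strips in property 2, which is again impossible. ∎

## 3. Finite models

A *model of level $n$* is a closed flat surface
$$X_{n,k}=A^{-k}\bigl(R_{n+k}/\text{a reflection of }\Gamma\bigr),\qquad n/2\le k\le n .$$
We write $X_n$ for any such model and $d_n$ for its path metric. Levels are always assumed large. The gluings have the form $z\mapsto\pm z+\text{const}$, where $z=x+iy$. So $X_n$ is a Riemann surface with a meromorphic quadratic differential $dz^2$. It has area $1$ and the genus of $R_0$.

The model $X_{n,k}$ is a quotient of $R_n$, so we regard $\iota_n$ and $z_n$ as maps into it. The gluings of *generation* $l<k$ join points $s,s'\in N_l$ with $\zeta B^ls=B^ls'$. The final gluing involves only $N_k$. For $l\le k$, the set $N_l$ has length $2\lambda^{-l}$. Its image is that of the circle $\partial(A^{-l}R_{n+l})$, so has diameter at most $\lambda^{-l}$.

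The image of $\Gamma$ is a finite tree, the *scar*. The scar and the fibres over $V_n$ are the *cuts*. They have total length at most $Cn$.

Each gluing step creates boundedly many new cone points or boundary corners. So the set $\mathrm{Sing}_n$ of cone points has at most $Cn$ elements. By Gauss–Bonnet their angles sum to at most $Cn$.

**Lemma 6.** *For any two models and all $\mathbf x,\mathbf y\in\hat G$,*
$$d_m(\iota_m\mathbf x,\iota_m\mathbf y)\le C\,d_n(\iota_n\mathbf x,\iota_n\mathbf y)+C\theta^{\min(m,n)}.$$
*The same holds for $z_m,z_n$ and pairs of points of $P$.*

*Proof.* We first claim that, uniformly in $j\ge0$ and large $l$, the distance in $A^jR_l$ between $s,s'\in\Gamma$ is comparable to
$$\min\{\lambda^jd_\Gamma(s,s'),\ \lambda^jd_G(ps,ps')+\lambda^{-j}\}.$$

For the upper bound, either follow $\Gamma$, or follow boundary segments over a geodesic of $G$ with boundedly many moves inside fibres.

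For the lower bound, let a path from $s$ to $s'$ have horizontal length $\ell$ in $R_l$. Its length in $A^jR_l$ is at least $\lambda^j\ell\ge\lambda^jd_G(ps,ps')$. If its $R_l$-length is at least $c$, its length in $A^jR_l$ is also at least $c\lambda^{-j}$. Otherwise Lemma 5 gives $d_\Gamma(s,s')\le2\ell$. This proves the claim.

Now put $j=\lfloor\min(m,n)/2\rfloor$. View the models as quotients of $A^jR_{m-j}$ and $A^jR_{n-j}$. The first $2j$ generations of gluings agree. All other gluings involve only $N_{2j}$, whose image in either model has diameter at most $\lambda^{-j}$.

Moving inside ties, replace the given points by fixed points of $p^{-1}(x_j)$ and $p^{-1}(y_j)$. This costs $C\lambda^{-j}$. Cut a nearly shortest path in $X_n$ at its crossings of the scar. Discard the portion between the first and last crossings outside the first $2j$ generations; this gap costs at most $\lambda^{-j}$ in $X_m$. Replace each remaining piece using the claim.

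The statement about $P$ follows from (2). ∎

**Lemma 7.** *In every model:*

1. *The $r$-neighbourhood of $\mathrm{Sing}_n$ has area at most $Cnr^2$.*
2. *Balls of radius $r\le\frac12$ have area at most $Cr^2\log(1/r)$.*
3. *Balls of radius $r\in[C\lambda^{-n},1]$ have area at least $cr^2$.*
4. *Loops of length less than $c$ are null-homotopic.*

*Proof.* Let $a\in X_n$. A point within distance $r$ of $\mathrm{Sing}_n\cup\{a\}$ is joined to this set by a straight segment of length at most $r$. The bound on total angle shows that such points cover area at most $Cnr^2$. This proves 1.

For 2, we may assume $r$ is small. Choose $l\le C\log(1/r)$ with $\theta^l\le r$. If $n\le l$, use the bound just proved. Otherwise, by Lemma 6, $z_lz_n^{-1}$ maps the ball (up to a null set) into a ball of radius $Cr$ in $X_l$. This map distorts area by a bounded factor, so the area is at most $Clr^2$.

For 3, choose $j\le n$ with $\lambda^{-j}$ comparable to a small fixed multiple of $r$. The centre lies in a tie $\tau_n^j(u)$. Travelling along the boundary of $A^jR_{n-j}$ shows that the ball contains all ties over an arc of length $cr\lambda^{-j}$ starting at $u$. They have area at least $cr^2$.

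For 4, perturb the loop so that it crosses the scar finitely often. By Lemma 5, either it lies in a disc, or each piece between crossings is homotopic into $\Gamma$ relative to its endpoints. In the second case the loop is homotopic into the scar, which is a tree. ∎

## 4. The limit space

Using the models $X_{n,n}$, put $d(\mathbf x,\mathbf y)=\limsup d_n(\iota_n\mathbf x,\iota_n\mathbf y)$. By Lemma 6, for every model,
$$c\,d_n(\iota_n\mathbf x,\iota_n\mathbf y)-C\theta^n\le d(\mathbf x,\mathbf y)\le C\,d_n(\iota_n\mathbf x,\iota_n\mathbf y)+C\theta^n. \tag{4}$$
So $d$ is a continuous pseudometric. Let $h:\hat G\to X$ be its compact metric quotient. Lemma 8 will show that $X=\Sigma$.

The affine map $A:X_{n,n}\to X_{n+1,n-1}$ is $\lambda$-bi-Lipschitz, and $A\iota_n=\iota_{n+1}\hat f$. Hence $\hat f$ descends to a homeomorphism $\Phi$ of $X$. By (2), over generic points we have $h=\bar h\kappa$, where $\bar h:P\to X$ is Lipschitz in $t$.

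**Lemma 8.** *The fibres of $h$ are the classes of $\sim$. All but finitely many are finite, and each is countable outside $\Omega$. If $x_0$ is generic and $0<t(\mathbf x)<1$, the fibre of $\mathbf x$ is $\kappa^{-1}(\kappa\mathbf x)$.*

*Proof.* **Step 1: collapsed sets.** If $\mathbf x\in E(s)$, then $\iota_n\mathbf x$ is within $\lambda^{-n}$ of the boundary point $s$. So $h$ collapses zip sets. Since the image of $N_n$ in $X_{n,n}$ is small, $h$ also sends $\Omega$ to a point $\infty$, fixed by $\Phi$.

**Step 2: inner points.** Call $\mathbf x$ *inner* if $\liminf\operatorname{dist}_{R_n}(\iota_n\mathbf x,\partial R_n)>0$. If $\mathbf x$ is inner and $d(\mathbf x,\mathbf y)=0$, then $y_0=x_0$. Indeed, the short paths joining them avoid the scar, and $\pi_n$ is $1$-Lipschitz.

Suppose $x_0$ is generic and $0<t(\mathbf x)<1$. Apply (3) to an arc $J\ni x_0$ avoiding $V_i$, with $i$ large. A path from $\iota_n\mathbf x$ either leaves $\pi_n^{-1}(J)$, or has length at least the change in $Y$. So $\mathbf x$ is inner, and $d(\mathbf x,\mathbf y)=0$ forces $t(\mathbf y)=t(\mathbf x)$. This proves the last assertion.

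It follows that $h$ is at most two-to-one on each generic $\pi$-fibre. Any $\mathbf x\notin Q$ has a generic coordinate $x_j$. Then $\hat f^j(\pi^{-1}x_j)$ is a neighbourhood of $\mathbf x$ in $\pi^{-1}(x_0)$ on which $h$ is at most two-to-one. Thus an $h$-fibre meets any $\pi$-fibre in a countable set, which is finite if it avoids $Q$.

**Step 3: fibres away from $\infty$.** If $\hat f^k\mathbf x$ is not inner, then along a subsequence $\iota_n\mathbf x$ approaches the image of $N_k$ in $X_{n,n}$. By (4), $d(h\mathbf x,\infty)\le C\lambda^{-k}$. So if $h\mathbf x\ne\infty$, some iterate of $\mathbf x$ is inner. By Step 2 its fibre is countable, and is finite unless $h\mathbf x\in h(Q)$.

**Step 4: the fibre of $\infty$.** If $h\mathbf x=\infty$, no iterate of $\mathbf x$ is inner. Suppose also that all $f^k(x_0)$ are generic. Then each $\hat f^k\mathbf x$ has $t\in\{0,1\}$, so lies in some $E(s)$. Hence for every $k$ we have $\mathbf x\in E(s)$ for some $s\in N_k$. As $p^{-1}(x_0)$ is finite, $\mathbf x\in\Omega$.

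The remaining points of $h^{-1}(\infty)$ lie in countably many $\pi$-fibres. By Step 2 they form a countable set.

**Step 5: no further identifications.** Let $d(\mathbf x,\mathbf y)=0$. Join $\iota_n\mathbf x$ to $\iota_n\mathbf y$ in $X_{n,n}$ by paths whose lengths tend to $0$. Arrange that they cross the scar finitely often, at interior points of glued segments.

View $X_{n,n}$ as a quotient of $A^nR_0$, and project the pieces of the path by $\pi_0$. Sample the projected paths finely. For each sample point $u$ choose $\mathbf w\in\hat G$ with $w_n=u$. Consecutive choices within a piece are $o(1)$-close in $\hat G$.

At a crossing from $s$ to $s'$, make the choices in $\hat f^nE(s)$ and $\hat f^nE(s')$. For a gluing of generation less than $2n$, they lie in one zip set. For the final gluing they lie in $\bigcup_{s\in N_n}E(s)$, and these compact sets decrease to $\Omega$.

We obtain $o(1)$-chains from $[\mathbf x]$ to $[\mathbf y]$ in the compact metrizable space $\hat G/\!\sim$. By (4), the chosen points satisfy $d(\mathbf w,\mathbf x)\to0$ uniformly. A Hausdorff limit of the chains is therefore a continuum inside the image of $h^{-1}(h\mathbf x)$. That image is countable by Steps 3 and 4. So the continuum is a point, and $\mathbf x\sim\mathbf y$. ∎

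Given a sequence of models with levels tending to infinity, and points $a_n\in X_n$, write $a_n\to h(\mathbf x)$ if $d_n(a_n,\iota_n\mathbf x)\to0$. By (4), every sequence of points has a convergent subsequence. We say that maps $u_n$ on $X_n$ *converge uniformly* to a continuous map $u$ on $X$ if $u_n(a_n)\to u(a)$ whenever $a_n\to a$ along a subsequence.

**Lemma 9.** *Suppose $a_n\to a$, $a_n'\to a'$ and $o_n\to o$, where $a,a'\ne o$. Then there is $r_0>0$ such that, for large $n$, a path joins $a_n$ to $a_n'$ outside the ball of radius $r_0$ about $o_n$.*

*Proof.* The conclusion defines an equivalence relation on $X\setminus\{o\}$. Its classes are open, by (4) and the use of shortest paths. It therefore suffices to show that $X\setminus\{o\}$ is connected.

Let $O,O'\subset X$ be nonempty open sets. Since $f$ is locally eventually onto, for some $k$ both $\hat f^kh^{-1}O$ and $\hat f^kh^{-1}O'$ project onto $G$. The set $\pi(\Omega)=p(\bigcap N_l)$ has length zero. So by Lemma 8 there is a generic $x\notin\pi(h^{-1}\Phi^ko)$. The connected set $\Phi^{-k}\bar h(\{x\}\times[0,1])$ avoids $o$ and meets both $O$ and $O'$. ∎

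## 5. Subsequential uniformization

**Proposition 10.** *Every sequence of models has a subsequence with the following property. There are a closed Riemann surface $S$ and $(1+o(1))$-quasiconformal homeomorphisms $g_n:X_n\to S$ converging uniformly to a homeomorphism $H:X\to S$.*

*Proof.* In genus $0$, take conformal maps $g_n$ to the Riemann sphere. Normalize them at $\iota_n\mathbf x$ for three points $\mathbf x$ with distinct images in $X$.

In positive genus, Lemma 7(4) and the area bound give an upper bound for the moduli of essential annuli in $X_n$. By the Mahler–Mumford compactness theorem [14], such surfaces lie in a compact subset of moduli space. This gives $S$ and $g_n$ along a subsequence. Fix a smooth conformal metric on $S$.

**Equicontinuity.** Suppose that, along a subsequence, $a_n,a_n'\to o$ while $g_n(a_n)$ and $g_n(a_n')$ stay apart. Let $L_n$ be a shortest path joining $a_n$ to $a_n'$, and let $\delta_n\to0$ be its length.

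For some small $r_0>0$ there are continua $L_n'$ outside the $r_0$-ball about $a_n$ whose $g_n$-images have diameter bounded below. In genus $0$, use Lemma 9 to join two normalizing points different from $o$. In positive genus, a small ball carries no essential loop by Lemma 7(4), so it lies in a disc. Take for $L_n'$ an essential loop outside that disc.

On a closed Riemannian surface, the family of curves joining two disjoint continua of diameter at least $\varepsilon$ has modulus at least $c(\varepsilon)>0$. This is the Loewner property [15]. So the modulus of the curves joining $L_n$ to $L_n'$ is bounded below.

On the other hand, put $r=d_n(a_n,\cdot)$ and use the density $1/(r\log(1/r))$ on $\{\delta_n<r<r_0\}$. Each joining curve has length at least $\log\log(1/\delta_n)-C$. Summing Lemma 7(2) over dyadic annuli bounds the area by $C\log\log(1/\delta_n)$. So the modulus tends to $0$, a contradiction.

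The Arzelà–Ascoli argument now gives a subsequence converging uniformly to a continuous surjection $H$.

**Injectivity.** Suppose $H(a)=H(a')=w$ with $a\ne a'$. Choose $a''$ with $H(a'')\ne w$, and approximating points $a_n,a_n',a_n''$. In a chart centred at $w$, choose $\varepsilon_n\to0$ so slowly that $g_n(a_n)$ and $g_n(a_n')$ have modulus less than $\varepsilon_n^2$.

By the length–area inequality, some circle of radius between $\varepsilon_n^2$ and $\varepsilon_n$ has a $g_n$-preimage of length at most $C/\sqrt{\log(1/\varepsilon_n)}$. These loops separate $a_n$ and $a_n'$ from $a_n''$. Along a subsequence they converge to a point $o$ with $H(o)=w$. Then $o\ne a''$, and $o$ differs from at least one of $a,a'$. This contradicts Lemma 9. ∎

Lemma 8 and Proposition 10 prove part (a) of the Theorem.

## 6. Uniqueness of the limit

For models $X_m,X_n$ with $m\ge n$, put $\psi=z_nz_m^{-1}$. On each rectangle of $X_m$ this is the affine map $(x,y)\mapsto(x,y\varphi_n/\varphi_m)$. It may be discontinuous across the cuts, but Stokes' formula almost holds for it. Norms of forms below refer to the flat metric.

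**Lemma 11.** *If $u\in W^{1,2}(X_m)$ is continuous and $\alpha$ is a smooth $1$-form compactly supported in $X_n\setminus\mathrm{Sing}_n$, then*
$$\Bigl|\int_{X_m}du\wedge\psi^*\alpha+u\,\psi^*d\alpha\Bigr|\le C\theta^n\|u\|_\infty\|\alpha\|_{C^1}.$$

*Proof.* Apply Stokes' formula on each rectangle. The integral becomes that of $u(\psi_+^*\alpha-\psi_-^*\alpha)$ over the cuts of $X_m$, where $\psi_\pm$ are the two boundary values of $\psi$.

Call a point of the cuts *$\varepsilon$-good* if, near it, the maps $\psi_\pm$ send the cut into the same straight segment, in the same direction, with positions and stretch factors differing by at most $\varepsilon$. At such a point $|\psi_+^*\alpha-\psi_-^*\alpha|\le C\varepsilon\|\alpha\|_{C^1}$. Elsewhere we use the bound $C\|\alpha\|_{C^1}$. We estimate three contributions, omitting the factor $\|u\|_\infty\|\alpha\|_{C^1}$.

*The scar.* The map $\psi$ is the identity on $\Gamma$, and the gluings agree outside $N_{\lfloor n/2\rfloor}$. The contribution is at most $C\lambda^{-n/2}$.

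*Fibres over $x\in V_i\setminus V_{i-1}$, where $n<i\le m$.* There are at most $\#V$ such points for each $i$. The fibre of $X_n$ over $x$ lies inside a rectangle. Apply Lemma 4 and (3) to an arc about $x$ avoiding $V_{i-1}$. Points inside layers are $C\lambda^{-i}$-good, and the remaining points have total length at most $C\lambda^{-i}$. The sum over $i$ is at most $C\lambda^{-n}$.

*Fibres over $x\in V_n$.* Put $j=\lfloor\delta n\rfloor$, with $\delta>0$ so small that $\lambda^j\theta_0^{n-j}$ decays exponentially. The fibre is the union of at most $C\lambda^j$ ties $\tau_m^j(v)$, $v\in f^{-j}(x)$. By Lemma 2, those with $v$ not generic have total length at most $C\lambda^{-j}$.

If $v$ is generic, then $\tau_m^j(v)$ and $\tau_n^j(v)$ are straight segments. Each appears twice in the vertical sides of rectangles, once for each direction at $v$. The orientations of these appearances are the same in both models. By (1), applied to nearby generic fibres, their positions agree up to $C\theta_0^{n-j}$.

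So, outside end portions of length $C\theta_0^{n-j}$, both $\psi_\pm$ map $\tau_m^j(v)$ into $\tau_n^j(v)$, and its points are $C\theta_0^{n-j}$-good. The sum over $V_n$ is at most $Cn(\lambda^{-j}+\lambda^j\theta_0^{n-j})$. ∎

For a function $u$ on $X_n$, write $Du=(\partial_xu,\partial_yu)\circ z_n$. This is a function on $P$, whose $L^2$ norm is comparable to that of $du$.

**Lemma 12.** *Along some sequence of models, let continuous functions $u_m\in W^{1,2}(X_m)$ converge uniformly to $u$, with $Du_m\rightharpoonup\beta$ weakly in $L^2(P)$. Then along every sequence of models there are Lipschitz functions $v_n$ on $X_n$ such that $v_n\to u$ uniformly and $Dv_n\to\beta$ strongly in $L^2(P)$. The function $v_n$ depends only on $u$ and $X_n$.*

*Proof.* Use $z_n$ to transfer $u\bar h$ and $\beta$ to a function $u^{(n)}$ and a form $\beta^{(n)}=\beta_1dx+\beta_2dy$, defined almost everywhere on $X_n$. By (2) and (4), $u^{(n)}$ has oscillation $o(1)$ on sets of diameter $o(1)$.

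Change variables in Lemma 11, use $\varphi_m/\varphi_n=1+O(\theta_0^n)$, and let $m\to\infty$. This gives
$$\Bigl|\int_{X_n}\beta^{(n)}\wedge\alpha+u^{(n)}d\alpha\Bigr|\le C\theta^n\|\alpha\|_{C^1}, \tag{5}$$
where $C$ may now depend on $u$ and $\beta$. Fix this $\theta$ and put $r=\theta^{n/4}$. Write $\Delta=d_n(\cdot,\mathrm{Sing}_n)$.

**Smoothing away from cone points.** If $\Delta(a)>3r$, then $\exp_a$ is a local isometry on the Euclidean disc of radius $3r$. Its multiplicity on the $r$-disc is bounded. Indeed, suppose a point has $N$ preimages there. By path lifting, every point of the $r$-ball about it has at least $N$ preimages in the $2r$-disc. Lemma 7(3) then gives $Ncr^2\le4\pi r^2$.

Let $\rho_r$ be a standard radial mollifier supported in the $r$-disc. On $\{\Delta>3r\}$ define
$$\tilde u_n(a)=\int\rho_r\cdot(u^{(n)}\circ\exp_a),\qquad M_n\beta(a)=\int\rho_r\cdot\exp_a^*\beta^{(n)},$$
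where the second integral is taken componentwise. Apply (5) to the push-forwards under $\exp_a$ of $\rho_r\,dx$ and $\rho_r\,dy$. Their $C^1$ norms are at most $Cr^{-3}$. We get
$$|d\tilde u_n-M_n\beta|\le C\theta^nr^{-3}=Cr. \tag{6}$$

The operators $M_n$ are uniformly bounded on $L^2$. This is because $|M_n\beta(a)|$ is at most $Cr^{-2}$ times the integral of $|\beta^{(n)}|$ over the $r$-ball about $a$, and $r$-balls free of cone points have area at most $\pi r^2$.

**Cutting off.** Let $\eta_n$ be $0$ where $\Delta\le4r$, be $1$ where $\Delta\ge\sqrt r$, and be affine in $\log\Delta$ in between. Summing Lemma 7(1) over dyadic scales gives
$$\int|d\eta_n|^2\le \frac{Cn}{\log(1/r)}\le C. \tag{7}$$

Each component of $\{\Delta<2\sqrt r\}$ has diameter at most $Cn\sqrt r\to0$. On each component choose a value $\bar u$ of $u^{(n)}$ and set $v_n=\bar u+\eta_n(\tilde u_n-\bar u)$. Elsewhere set $v_n=\tilde u_n$. Then $v_n\to u$ uniformly, and
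$$dv_n=\eta_n\,d\tilde u_n+(\tilde u_n-\bar u)\,d\eta_n .$$
The last term tends to $0$ in $L^2$, by (7) and the oscillation bound.

By (6), it remains to show that $\eta_nM_n\beta-\beta^{(n)}\to0$ in $L^2$. By uniform boundedness it suffices to check this when $\beta$ is uniformly continuous over each edge. The $\sqrt r$-neighbourhood of the cuts has area at most $Cn\sqrt r\to0$. Outside it, $\eta_n=1$ and $M_n$ is ordinary mollification inside a rectangle, so the difference tends to $0$ uniformly. ∎

**Proposition 13.** *Any two limits $H:X\to S$ and $H':X\to S'$ from Proposition 10 differ by a conformal map. Give $\Sigma=X$ the resulting complex structure. Then along every sequence of models there are $(1+o(1))$-quasiconformal maps $g_n:X_n\to\Sigma$ converging uniformly to the identity. In genus $0$ they can be taken conformal.*

*Proof.* Let $g_n\to H$ and $g_m'\to H'$. Let $U$ be a smooth complex function on $S'$ that is holomorphic on an open set $O$. The functions $u_m=Ug_m'$ converge uniformly to $u=UH'$ and have bounded energy. Pass to a subsequence with $Du_m\rightharpoonup\beta$. Since the dilatations tend to $1$, we have $\beta_1+i\beta_2=0$ over $H'^{-1}(O)$.

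Take the functions $v_n$ of Lemma 12 on the models $X_n$. They have bounded energy, and $\bar\partial v_n\to0$ in $L^2$ over compact subsets of $H'^{-1}(O)$. The dilatation of $g_n$ tends to $1$, so $\bar\partial(v_ng_n^{-1})\to0$ in $L^2_{\rm loc}(HH'^{-1}O)$.

The functions $v_ng_n^{-1}$ converge uniformly to $UH'H^{-1}$. By Weyl's lemma this limit is holomorphic on $HH'^{-1}O$. Taking $U$ to be a local coordinate on $O$ shows that $H'H^{-1}$ is conformal.

For the second statement, consider the infimum over quasiconformal maps $g:X_n\to\Sigma$ of
$$\log K(g)+\sup\{d(g(a),h\mathbf x):d_n(a,\iota_n\mathbf x)\le\lambda^{-n}\}.$$
By Proposition 10 and the first statement, every subsequence has a further subsequence along which this tends to $0$. So it tends to $0$. In genus $0$ the same argument works with conformal maps $g$. ∎

This proves part (b).

## 7. The quadratic differential

Let $g_n:X_{n,n}\to\Sigma$ and $g_n':X_{n+1,n-1}\to\Sigma$ be given by Proposition 13. The maps
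$$\Phi_n=g_n'\,A\,g_n^{-1}$$
are $(\lambda^2+o(1))$-quasiconformal. They converge uniformly to $\Phi$, because $A\iota_n=\iota_{n+1}\hat f$. So $\Phi$ is $\lambda^2$-quasiconformal.

**Strong convergence of derivatives.** Let $U$ be smooth on $\Sigma$ and equal to a holomorphic coordinate $w$ on an open set $O$. Put $u_n=Ug_n$. By Lemma 12, every weak limit point of $Du_n$ is the strong limit of the same sequence $Dv_n$. Call this limit $\beta$.

The functions $w_n=(u_n-v_n)g_n^{-1}$ tend to $0$ uniformly. As in Proposition 13, $\bar\partial w_n\to0$ in $L^2_{\rm loc}(O)$. For $\chi\in C_c^\infty(O)$ we have $\|\partial(\chi w_n)\|_2=\|\bar\partial(\chi w_n)\|_2\to0$. Hence $Du_n\to\beta$ strongly over compact subsets of $O$, and there $\beta=(b,ib)$ for some function $b$. Under changes of the coordinate $w$, the function $b$ transforms as a tangent vector. The same argument applies to $g_n'$, and Lemma 12 shows that the limit is the same.

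**The measure.** Put $\nu=h_*\hat\mu=\bar h_*\sigma$. The Borel map $\bar h$ is injective on $\{0<t<1\}$, so we regard functions on $P$ as functions on $(\Sigma,\nu)$. Passing to the limit in the change of variables formula for $g_n$ gives
$$d\,\mathrm{Area}(w)=|b|^2\,d\nu .$$

In particular the absolutely continuous part of $\nu$ is nonzero. It is $\Phi$-invariant, because quasiconformal maps preserve null sets. Since $\nu$ is ergodic, it is absolutely continuous. Therefore $b\ne0$ almost everywhere, and
$$\omega=dw/b$$
is a globally defined $L^2$ form, nonzero almost everywhere, with $|\omega|^2=\nu$. Put $q=\omega^2$.

**Convergence of the flat forms.** For measurable $e:P\to\{\pm1\}$, put $\omega_n^e=(g_n^{-1})^*\bigl((e\circ z_n^{-1})\,dz\bigr)$. We claim that $\omega_n^e\to e\omega$ in $L^2$.

The norms converge, because the models have area $1$ and the dilatations tend to $1$. For a smooth form $\xi=\xi_1dw+\xi_2d\bar w$ supported in a chart,
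$$\int_\Sigma\omega_n^e\wedge\xi=\int_{X_n}e\,dz\wedge g_n^*\xi\ \longrightarrow\ -2i\int e\,\xi_2\,\bar b\,d\nu=\int_\Sigma e\omega\wedge\xi .$$
Weak convergence together with convergence of norms proves the claim. Likewise $\omega_n'=(g_n'^{-1})^*dz\to\omega$.

In genus $0$, take $e=1$ and $g_n$ conformal. Then $(\omega_n^e)^2$ is a rational quadratic differential of finite area, so its poles are simple. It converges to $q$ in $L^1$. This proves (e).

**Proof of (c).** Let $e(x)$ be the sign of $f'(x)$ for the chosen edge orientations. In rectangle coordinates the derivative of $A$ is $e\cdot\operatorname{diag}(\lambda,\lambda^{-1})$. Thus
$$\Phi_n^*\omega_n'=\lambda\operatorname{Re}\omega_n^e+i\lambda^{-1}\operatorname{Im}\omega_n^e .$$
The operators $\Phi_n^*$ are uniformly bounded on $L^2$ forms, and $\Phi_n^*\xi\rightharpoonup\Phi^*\xi$ for smooth $\xi$. So the left side converges weakly to $\Phi^*\omega$. This gives the first formula in (c). Its right side equals $\pm\frac12\bigl((\lambda+\lambda^{-1})\omega+(\lambda-\lambda^{-1})\bar\omega\bigr)$, which gives the second.

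**Proof of (d).** For any smooth $U$ on $\Sigma$, the chain rule gives
$$D(Ug_n)\to(dU(b),dU(ib))\quad\text{in }L^2(P).$$
Apply this to the coordinates of a smooth embedding of $\Sigma$ in Euclidean space. By Fubini's theorem, for almost every $x$ the curve $y\mapsto\bar h(x,y/\varphi(x))$ is absolutely continuous with derivative $ib$. It is a vertical trajectory, since $q(ib)=-1$.

For a function $v$ on $P$, let $\mathcal E_nv(\mathbf x)$ be the mean of $v\circ z_n^{-1}$ over the tie $\tau_n^n(x_n)$. By Lemma 1, the operators $\mathcal E_n:L^2(P)\to L^2(\hat\mu)$ are uniformly bounded. By (2), $\mathcal E_nv\to v\circ\kappa$ when $v$ is uniformly continuous over each edge, and hence for every $v\in L^2(P)$.

Along an unstable arc, these ties sweep out a layer. So the mean of $Ug_n$ over the tie is absolutely continuous in $x_0$, with derivative $\mathcal E_n(\partial_x(Ug_n)\circ z_n)$. The means converge uniformly to $Uh$. The derivatives converge to $dU(b)\circ\kappa$ in $L^2(\hat\mu)$.

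By Lemma 4, the unstable arcs over countably many arcs $J$ cover almost all of $\hat G$. On the union of the unstable arcs over one $J$, the measure $\hat\mu$ is comparable to a product of $dx$ with a transverse measure. This is because all cylinders of depth $j$ have conditional measure comparable to $\lambda^{-j}$. By Fubini's theorem, $h$ is absolutely continuous with derivative $b$ on almost every such arc. Since $q(b)=1$, the Theorem is proved. ∎

**Remark.** Over an open arc disjoint from $V_\infty$, the map $(x,y)\mapsto\bar h(x,y/\varphi)$ is an injective uniform limit of $(1+o(1))$-quasiconformal maps of an open rectangle. It is therefore conformal. So in the Markov case our complex structure extends the Euclidean one on the rectangles, as in [1].

## 8. Tent maps: proof of the Corollary

Let $f:[a,b]\to[a,b]$ be the core tent map of slope $\lambda\in(\sqrt2,2]$, with turning point $c$, so that $f(c)=b$ and $f(b)=a$. It is locally eventually onto. The circle $\Gamma$ consists of lower points $x_\ell$ and upper points $x_u$. Put $\hat a=2c-a$ and define
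$$B(x_\ell)=\begin{cases}f(x)_\ell,&x\le c,\\ f(x)_u,&x\ge c,\end{cases}\qquad B(x_u)=\begin{cases}f(a)_\ell,&x\le\hat a,\\ f(x)_\ell,&x\ge\hat a.\end{cases}$$
On the plateau put $\zeta(x_u)=(2c-x)_u$. Conditions (T1) and (T2) are immediate, and $B$ is the outside map of [2, 5, 6].

Suppose $f$ is postcritically infinite. The nontrivial fibres of the semiconjugacy from $\hat f$ to $F_\lambda$ are listed in [5, §5] and [6, §§5–6]. In our notation they are:

- the zip sets, each with two or three points;
- the set $\Omega$, which is a periodic orbit when $B$ has rational rotation number and a Cantor set otherwise.

So that semiconjugacy realizes exactly the relation $\sim$. Hence $F_\lambda$ is conjugate to $\Phi$, and the Theorem applies.

If $f$ is postcritically finite, then $F_\lambda$ is conjugate to the generalized pseudo-Anosov map of [2], by [5, Theorem 5.31]. The conclusion in that case is proved in [2]. ∎
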